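\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\mm}{\mathtt m}
\newcommand{\vv}{\mathtt v}
\newcommand{\tv}{\mathrm{TV}\,}
\newcommand{\DT}{{\Delta t}}

\begin{document}

\title[A short proof of unconditional flocking]{A short proof of unconditional flocking for weak solutions
to an Euler-type system with all-to-all interaction kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional isothermal Euler system with all-to-all alignment, for $BV$ data whose density
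is supported in a bounded interval and bounded away from zero there. Amadori and Christoforou proved that the
entropy weak solutions obtained by front tracking flock exponentially fast, whatever the size of the data.
We give a short, direct proof of their theorem. Measuring each wave by its jump in velocity allows shocks and
rarefactions to be treated together, and shows that the total variation contracts by a fixed factor over
one crossing time. The resulting decay rate is explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hydrodynamic descriptions of the flocking model of Cucker and Smale~\cite{CS} lead to Euler equations with a
nonlocal alignment force. If the individuals are also subject to noise, an isothermal pressure appears;
see Karper, Mellet and Trivisa~\cite{KMT}. Shocks are then to be expected, and the question is whether weak
solutions flock. This note concerns the system
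\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t\rho+\partial_x(\rho\vv)=0,\\
\partial_t(\rho\vv)+\partial_x\big(\rho\vv^2+p(\rho)\big)
=K\displaystyle\int_\R\rho(x,t)\rho(x',t)\big(\vv(x',t)-\vv(x,t)\big)\,dx'
\end{cases}
\end{equation}
on $\R\times[0,\infty)$, where $p(\rho)=\alpha^2\rho$ and $\alpha,K>0$ are constants. We write $\mm=\rho\vv$ and
prescribe initial data $(\rho_0,\mm_0)$ such that, for some $a_0<b_0$,
\begin{equation}\label{eq:data}
(\rho_0,\mm_0)\in BV(\R),\qquad \operatorname{supp}(\rho_0,\mm_0)\subset[a_0,b_0],\qquad
\essinf_{[a_0,b_0]}\rho_0>0 .
\end{equation}
With $\vv_0=\mm_0/\rho_0$, and total variations taken over $(a_0,b_0)$, set
\[
\MM=\int_\R\rho_0\,dx,\qquad \MM_1=\int_\R\mm_0\,dx,\qquad \bar\vv=\frac{\MM_1}{\MM},\qquad
q=\frac12\tv\{\ln\rho_0\}+\frac1{2\alpha}\tv\{\vv_0\}.
\]

In~\cite{AC22}, Amadori and Christoforou constructed global \emph{entropy weak solutions with concentration}
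for these data. Such a solution is supported in a moving interval $[a(t),b(t)]$; the definition is recalled in
Section~\ref{S2}. The large-time property of interest is the following.

\begin{definition}\label{def:flock}
The solution admits \emph{time-asymptotic flocking} if $b(t)-a(t)$ is bounded for $t\ge0$ and the essential
oscillation of $\vv(\cdot,t)$ on $(a(t),b(t))$ tends to zero as $t\to\infty$.
\end{definition}

For $K=1$, flocking was proved in~\cite{AC22} when
$e^{2q}\MM^2<\alpha\max\{\rho_0(a_0+),\rho_0(b_0-)\}$. The same authors removed this restriction
in~\cite{AC23}. On the torus, existence of $BV$ solutions is proved in~\cite{ACC24}, and exponential decay in
$L^2$, for more general kernels, in~\cite{ACC26}. For exponential decay of small $BV$ solutions of $2\times2$
conservation laws under dissipative boundary conditions, see~\cite{CEGGP}.

Our purpose is to give a simpler proof of~\cite[Theorem 1.1]{AC23}, which we state with an explicit rate added.

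\begin{theorem}\label{thm:main}
Under assumption~\eqref{eq:data}, the Cauchy problem for~\eqref{eq:euler} has an entropy weak solution with
concentration that conserves total mass and total extended momentum and admits time-asymptotic flocking.
Moreover, there are constants $\rho_\infty,C_1,C_2>0$ such that, for all $t>0$,
\begin{equation}\label{eq:main}
\esssup_{x\in(a(t),b(t))}|\rho(x,t)-\rho_\infty|+\esssup_{x\in(a(t),b(t))}|\vv(x,t)-\bar\vv|
\le C_2\,e^{-C_1\sqrt K\,t}.
\end{equation}
The constant $C_2$ depends only on $\alpha$, $q$ and $\rho_0(a_0+)$, and one may take
$C_1=\frac12\min\{\mu,\kappa/T\}$, where
\begin{equation}\label{eq:constants}
\mu=\sqrt K\,\MM,\qquad T=\frac{2e^{2q}\mu}{\alpha\,\rho_0(a_0+)},\qquad \kappa=\frac{e^{-\mu T}}{2\cosh q}.
\end{equation}
\end{theorem}

As in~\cite{AC23}, the solutions are those of~\cite{AC22}, and $C_1$ depends on $K$ through the rescaled mass
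$\sqrt K\,\MM$.

Both proofs study the sum $L(t)$ of the wave strengths in a front tracking approximation. This functional is
non-increasing, a property that goes back to Nishida~\cite{N}; see~\cite{AG,AC22} for front tracking with damping.
In~\cite[Lemma 4.1]{AC23}, the rarefactions of each family are trapped in a triangle, and their total strength is
bounded by the subsequent decrease of $L$. Shocks escape this estimate, because two merging shocks pass part of
their strength to the other family while $L$ stays constant. They are handled indirectly, through the rarefactions
that they emit under damping. One argument by contradiction then shows that the limit of the functionals $L$ tends
to zero, and a second shows that it has a finite half-life.

We keep the triangles of~\cite{AC23} and change what is counted in them. The new observation is that the obstacle
disappears when each wave is measured by its \emph{jump in velocity}. The wave reflected by two merging shocks is
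a rarefaction, so the velocity jump of the merged shock is at least the sum of the incoming ones. In this measure,
apart from the damping factor, a family can lose only a bounded multiple of what $L$ loses. Since the triangles
are empty after time $T$, we obtain at once
\[
\kappa\,L(s)\le L(s)-L(s+T).
\]
This is an observability inequality of the kind familiar in control theory, and exponential decay follows by
iteration. The only result we import is the existence theorem of~\cite{AC22} with its approximation scheme, which
is also the starting point of~\cite{AC23}. All the wave estimates that we use are proved below.

Section~\ref{S2} defines the solutions, and Section~\ref{S3} states the existence theorem and reduces the problem
to the decay of $L$. That decay is proved in Section~\ref{S4}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{S5}.

\section{Setting of the problem}\label{S2}

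We use the notion of solution introduced in~\cite{AC22}, as formulated in~\cite[Definition 2.1]{AC23}. For a pair
$(\rho,\mm)$ supported between two curves $a(t)<b(t)$, let
\[
\Omega=\{(x,t):\ t>0,\ a(t)<x<b(t)\},\qquad p_a(t)=p\big(\rho(a(t)+,t)\big),\qquad p_b(t)=p\big(\rho(b(t)-,t)\big).
\]
The \emph{total extended momentum} includes two point masses carried by the curves:
\[
M_1(t)=\int_{a(t)}^{b(t)}\mm(x,t)\,dx+\int_0^te^{-K\MM(t-s)}\big(p_b(s)-p_a(s)\big)\,ds .
\]

\begin{definition}\label{def:sol}
Let $t\mapsto(\rho,\mm)(\cdot,t)\in BV(\R)$ be continuous in $L^1_{loc}$ on $[0,\infty)$, with initial value
$(\rho_0,\mm_0)$. It is an \emph{entropy weak solution with concentration} along the locally Lipschitz curves
$a<b$ if the following hold.
\begin{enumerate}[(a)]
\item The support of $(\rho,\mm)(\cdot,t)$ is $[a(t),b(t)]$, and $\rho(\cdot,t)\ge\rho_{inf}$ a.e.\ there, for a
constant $\rho_{inf}>0$. Also $a(0)=a_0$, $b(0)=b_0$, and $a'(t)=\vv(a(t)+,t)$, $b'(t)=\vv(b(t)-,t)$ for a.e.\ $t$.
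\item With $G=K\big(M_1(t)\rho-\MM\mm\big)$, every $\phi\in C_0^\infty(\R\times(0,\infty))$ satisfies
\begin{gather*}
\iint_\Omega(\rho\phi_t+\mm\phi_x)\,dxdt=0,\\
\iint_\Omega\Big\{\mm\phi_t+\Big(\frac{\mm^2}\rho+p(\rho)\Big)\phi_x+G\phi\Big\}\,dxdt
=\int_0^\infty\big\{p_b(t)\phi(b(t),t)-p_a(t)\phi(a(t),t)\big\}\,dt .
\end{gather*}
\item For every convex entropy $\eta(\rho,\mm)$ with flux $\psi(\rho,\mm)$, one has
$\partial_t\eta+\partial_x\psi\le\eta_\mm G$ in $\mathcal D'(\Omega)$.
\end{enumerate}
\end{definition}

The conservation laws asserted in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:cons}
\int_\R\rho(x,t)\,dx=\MM,\qquad M_1(t)=\MM_1\qquad\text{for all }t\ge0 .
\end{equation}

\section{Outline of the proof}\label{S3}

$\bullet$ Step 1: Normalization.

The changes of variables $(x,\vv)\mapsto(x-\bar\vv t,\vv-\bar\vv)$ and $(x,t)\mapsto\sqrt K\,(x,t)$ preserve
Definition~\ref{def:sol}, the conservation laws, and the numbers $q$ and $\rho_0(a_0+)$. They reduce the problem to
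$K=1$ and $\bar\vv=0$, with total mass $\mu=\sqrt K\,\MM$. We work in these variables until the end of
Section~\ref{S5}. In the mass coordinate $y=\int_{a(t)}^x\rho\,dx'$, the functions $u=1/\rho$ and $v=\vv$ are
governed by
\begin{equation}\label{eq:lagr}
\partial_tu-\partial_yv=0,\qquad \partial_tv+\partial_y(\alpha^2/u)=-\mu v,\qquad 0<y<\mu .
\end{equation}
Their initial values $(u_0,v_0)$ satisfy $\int_0^\mu v_0\,dy=0$ and
$\frac12\tv\{\ln u_0\}+\frac1{2\alpha}\tv\{v_0\}=q$.

\medskip
$\bullet$ Step 2: Existence by front tracking.

Define
\[
h(\eps)=\eps\quad\text{for }\eps\ge0,\qquad h(\eps)=\sinh\eps\quad\text{for }\eps<0 .
\]
For the homogeneous part of~\eqref{eq:lagr}, a wave of family $i\in\{1,2\}$ and \emph{size} $\eps$ joins a left
state $(u_\ell,v_\ell)$ to a right state $(u_r,v_r)$ with
\begin{equation}\label{eq:wave}
\ln u_r-\ln u_\ell=2(-1)^{i+1}\eps,\qquad v_r-v_\ell=2\alpha\,h(\eps).
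\end{equation}
It is a rarefaction if $\eps>0$ and a shock if $\eps<0$, and $|\eps|$ is its \emph{strength}. The Riemann problem
for two arbitrary states is therefore solved by a $1$-wave and a $2$-wave whose sizes satisfy
\begin{equation}\label{eq:RP}
\eps_1-\eps_2=\frac{\ln u_r-\ln u_\ell}2,\qquad h(\eps_1)+h(\eps_2)=\frac{v_r-v_\ell}{2\alpha}.
\end{equation}
These equations have exactly one solution, since $h$ is an increasing bijection of $\R$.

The next statement is~\cite[Theorem 1.1]{AC22} together with the construction in Sections 3 and 4 of that paper.
A summary in the present formulation is given in~\cite[Section 3, Step 2]{AC23}.

\begin{proposition}[Amadori--Christoforou~\cite{AC22}]\label{prop:exist}
There are positive sequences $\DT_\nu,r_\nu\to0$, with $\theta_\nu:=1-\mu\DT_\nu\in(0,1)$, and piecewise constant
functions $(u^\nu,v^\nu):(0,\mu)\times[0,\infty)\to(0,\infty)\times\R$ with the following properties.
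\begin{enumerate}[(i)]
\item The initial values are step functions that converge uniformly to $(u_0,v_0)$, chosen so that the total
variations of $\ln u_0$ and $v_0$ are not increased. Each initial jump is resolved by~\eqref{eq:RP}.
\item The jumps travel along segments, called fronts. A front of family $i$ satisfies~\eqref{eq:wave}, and its
speed is within $r_\nu$ of $(-1)^i\alpha/\tilde u$ for some $\tilde u$ between $u_\ell$ and $u_r$.
\item In a bounded time interval there are finitely many fronts and finitely many events, of three kinds.
\begin{itemize}
\item \emph{Interaction}: exactly two fronts meet in $(0,\mu)$, at a time that is not a time step, and the
resulting jump is resolved by~\eqref{eq:RP}.
\item \emph{Exit}: a front reaches $y=0$ or $y=\mu$ and is removed. No front enters through the boundary.
\item \emph{Time step}: at $t=n\DT_\nu$, $n\ge1$, the pair $(u^\nu,v^\nu)$ is replaced by
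$(u^\nu,\theta_\nu v^\nu)$, and every jump is resolved by~\eqref{eq:RP}.
\end{itemize}
Whenever a jump is resolved, an outgoing rarefaction may be divided into several rarefaction fronts of the same
family and the same total size.
\item Let $x^\nu(y,t)=a_0+\int_0^tv^\nu(0+,s)\,ds+\int_0^yu^\nu(y',t)\,dy'$. Set
$(\rho^\nu,\mm^\nu)=(1/u^\nu,v^\nu/u^\nu)(y,t)$ at the point $(x^\nu(y,t),t)$, and $(\rho^\nu,\mm^\nu)=0$ elsewhere.
Along a subsequence, $x^\nu(0,\cdot)\to a$ and $x^\nu(\mu,\cdot)\to b$ locally uniformly, and
$(\rho^\nu,\mm^\nu)\to(\rho,\mm)$ in $L^1_{loc}(\R\times[0,\infty))$. The limit is an entropy weak solution with
concentration along $a$ and $b$, and it conserves total mass and total extended momentum.
\end{enumerate}
\end{proposition}

$\bullet$ Step 3: Decay of the linear functional.

Let $\eps_j$ be the sizes of the fronts in $(0,\mu)$ at time $t$, and put
\[
L^\nu(t)=\sum_j|\eps_j| .
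\]
At $t=0$ and at the time of an event, all quantities are computed from the outgoing fronts. The core of the proof
is the following estimate, with $T$ and $\kappa$ as in~\eqref{eq:constants}.

\begin{lemma}\label{lem:contract}
For all sufficiently large $\nu$,
\[
L^\nu(s+T)\le(1-\kappa)\,L^\nu(s)\qquad\text{for every }s\ge0 .
\]
\end{lemma}

$\bullet$ Step 4: Convergence to a constant state.

The functional $L^\nu$ also controls the later changes of the state at $y=0$. This turns its decay into pointwise
bounds, which pass to the limit $\nu\to\infty$.

\section{Decay of the linear functional}\label{S4}

In this section we omit the index $\nu$ and write $k=\cosh q$. The number of time steps in $(s,t]$ is denoted by
$n(s,t)$.

\subsection{The local estimate}
Suppose that two fronts of the same family, of sizes $\beta$ and $\gamma$, interact. Let $\eps$ be the size of the
outgoing wave of that family and $\delta$ the size of the reflected wave. By~\eqref{eq:wave} and~\eqref{eq:RP},
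\begin{equation}\label{eq:local}
\eps-\delta=\beta+\gamma,\qquad h(\eps)+h(\delta)=\vartheta\,\big(h(\beta)+h(\gamma)\big),
\end{equation}
with $\vartheta=1$. The same equations, with $\gamma=0$ and $\vartheta=\theta$, describe a front of size $\beta$
crossing a time step. One lemma thus covers both situations.

\begin{lemma}\label{lem:local}
Let~\eqref{eq:local} hold with $0<\vartheta\le1$, and with $\vartheta=1$ if $\beta\gamma<0$. Then
\[
D:=|\beta|+|\gamma|-|\eps|-|\delta|\ge0
\]
and
\begin{equation}\label{eq:key}
|h(\eps)|\ge\vartheta\,\big(|h(\beta)|+|h(\gamma)|\big)-D\cosh\big(\max\{|\beta|,|\gamma|\}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\beta+\gamma$ and $w=\vartheta(h(\beta)+h(\gamma))$. The function $f(x)=h(x)+h(x-\sigma)$ is strictly
increasing, and~\eqref{eq:local} reads $\delta=\eps-\sigma$, $f(\eps)=w$.

\emph{Case 1: $\beta\gamma\ge0$.} Since $\sinh$ is superadditive on $[0,\infty)$, the number $w$ lies between $0$
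and $h(\sigma)$, hence between $f(0)=h(-\sigma)$ and $f(\sigma)=h(\sigma)$. So $\eps$ lies between $0$ and $\sigma$,
which gives $D=0$. In the identity $h(\eps)=w-h(\delta)$, both $w$ and $-h(\delta)$ vanish or have the sign of
$\sigma$. Therefore $|h(\eps)|\ge|w|$, which is~\eqref{eq:key}.

\emph{Case 2: $\beta\gamma<0$,} say $\gamma<0<\beta$. Since $h'\ge1$, we have
$f(\sigma)=h(\gamma+\beta)\ge h(\gamma)+\beta=f(\eps)$. Thus $\delta\le0$, and consequently
\[
h(\eps)\ge h(\beta)+h(\gamma)=\beta-\sinh|\gamma| .
\]
In particular $\eps>\gamma$, so that $z:=\max\{-\eps,0\}<|\gamma|$. Using $|\eps|=\eps+2z$ and
$|h(\eps)|=h(\eps)+2\sinh z$, we find $D=2(|\gamma|-z)>0$ and
\[
|h(\beta)|+|h(\gamma)|-|h(\eps)|\le2\big(\sinh|\gamma|-\sinh z\big)\le D\cosh\gamma .\qedhere
\]
\end{proof}

Two further facts will be used. Fronts of different families cross without changing size, by uniqueness
in~\eqref{eq:RP}. Dividing a rarefaction changes neither $\sum|\eps_j|$ nor $\sum|h(\eps_j)|$, because $h$ is linear
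on $[0,\infty)$.

\subsection{Uniform bounds}

\begin{lemma}\label{lem:bounds}
The functional $L$ is non-increasing and $L(0)\le q$. For $0\le s\le t$ and $y\in(0,\mu)$,
\begin{align}
|\ln u(y,t)-\ln u(0+,s)|&\le2L(s),\label{eq:u}\\
|v(y,t)|&\le\theta^{\,n(s,t)}|v(0+,s)|+2\alpha kL(s).\label{eq:v}
\end{align}
\end{lemma}

\begin{proof}
In~\eqref{eq:RP}, the sum $|\eps_1|+|\eps_2|$ equals $|\eps_1-\eps_2|$ if $\eps_1\eps_2\le0$, and is at most
$|h(\eps_1)+h(\eps_2)|$ otherwise. Hence $L(0)\le q$. By Lemma~\ref{lem:local}, $L$ does not increase at interactions
or time steps, and at an exit it drops by the strength of the departing front. It follows that every front satisfies
\begin{equation}\label{eq:equiv}
|\eps|\le q,\qquad |\eps|\le|h(\eps)|\le k|\eps| .
\end{equation}

Now go from $(0+,s)$ to $(0+,t)$ along the boundary, and then horizontally to $(y,t)$. The fronts met on the first
leg are exiting, so their total strength is at most $L(s)-L(t)$. Those met on the second have total strength at most
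$L(t)$. Crossing a front changes $\ln u$ by $2|\eps|$ and $v$ by at most $2\alpha k|\eps|$ in absolute value, while a
time step preserves $u$ and multiplies $v$ by $\theta\in(0,1)$. This proves~\eqref{eq:u} and~\eqref{eq:v}.
\end{proof}

Taking $s=0$ in~\eqref{eq:u} gives $1/u\ge e^{-2q}/u(0+,0)$, and $1/u(0+,0)\to\rho_0(a_0+)$ as $\nu\to\infty$. By
Proposition~\ref{prop:exist}(ii), for large $\nu$ every $2$-front moves to the right, and every $1$-front to the left,
with speed greater than
\begin{equation}\label{eq:speed}
\lambda:=\frac\alpha2\,e^{-2q}\rho_0(a_0+)=\frac\mu T .
\end{equation}

\subsection{Contraction over one crossing time}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Fix $s\ge0$ and consider the following triangles in $(0,\mu)\times[s,s+T]$:
\[
\Gamma_1=\{y\le\mu-\lambda(t-s)\},\qquad \Gamma_2=\{y\ge\lambda(t-s)\}.
\]
Call an $i$-front \emph{trapped} at time $t$ if its position lies in $\Gamma_i$, and define
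\[
V(t)=\sum_{\text{trapped fronts}}|h(\eps_j)| .
\]
All fronts are trapped at time $s$, and none at time $s+T$. Thus
\begin{equation}\label{eq:ends}
V(s)\ge L(s),\qquad V(s+T)=0 .
\end{equation}
By~\eqref{eq:speed}, a trapped front stays trapped, so $V$ is non-decreasing between events. We claim that at an event
\begin{equation}\label{eq:jump}
V(t+)\ge\vartheta\,V(t-)-k\big(L(t-)-L(t+)\big),
\end{equation}
where $\vartheta=\theta$ at a time step and $\vartheta=1$ otherwise.

For an exit this follows from~\eqref{eq:equiv}, and a crossing of different families causes no loss. It remains to
consider an interaction of two $i$-fronts, or an $i$-front at a time step. If this happens outside $\Gamma_i$, the
incoming fronts were not trapped and nothing is lost. If it happens in $\Gamma_i$, the outgoing $i$-wave is trapped.
Its contribution to $V$ is bounded below by~\eqref{eq:key}, where the hyperbolic cosine is at most $k$ and $D$ is the
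corresponding drop of $L$. In either case the reflected wave contributes a nonnegative amount. Summing over the points
concerned proves~\eqref{eq:jump}.

Since $\theta<1$ and $L$ is non-increasing, induction over the events gives
\[
V(t)\ge\theta^{\,n(s,t)}V(s)-k\big(L(s)-L(t)\big),\qquad s\le t\le s+T .
\]
At $t=s+T$, by~\eqref{eq:ends}, this becomes
\[
\theta^{\,n(s,s+T)}L(s)\le k\big(L(s)-L(s+T)\big).
\]
Finally, $\theta^{\,n(s,s+T)}\ge(1-\mu\DT)^{1+T/\DT}$, and the right-hand side tends to $e^{-\mu T}$ as
$\nu\to\infty$. For large $\nu$, independently of $s$, it is therefore at least $\frac12e^{-\mu T}=k\kappa$.
The lemma follows.
\end{proof}

\section{Exponential convergence}\label{S5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\rho,\mm)$ be the solution given by Proposition~\ref{prop:exist}; we must prove~\eqref{eq:main} and flocking.
Below, $\nu$ is large and $C$ denotes constants that depend only on $\alpha$, $q$ and $\rho_0(a_0+)$.
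Since $\kappa\le\frac12$, Lemmas~\ref{lem:contract} and~\ref{lem:bounds} give
\begin{equation}\label{eq:Ldecay}
L^\nu(t)\le q\,(1-\kappa)^{\lfloor t/T\rfloor}\le2q\,e^{-\kappa t/T},\qquad t\ge0 .
\end{equation}

\emph{The density.} By~\eqref{eq:u} and~\eqref{eq:Ldecay}, $\ln u^\nu(0+,t)$ has a limit $\ell_\nu$ as $t\to\infty$,
and $|\ell_\nu-\ln u^\nu(0+,t)|\le2L^\nu(t)$. Applying~\eqref{eq:u} once more, with $s=t$, we obtain
\begin{equation}\label{eq:udecay}
|\ln u^\nu(y,t)-\ell_\nu|\le4L^\nu(t)\le8q\,e^{-\kappa t/T}.
\end{equation}
Since $|\ell_\nu-\ln u^\nu(0+,0)|\le2q$, we may assume that $\ell_\nu\to-\ln\rho_\infty$, with $0<\rho_\infty\le C$.

\emph{The velocity.} As $v_0$ has zero mean, $|v_0|\le\tv\{v_0\}\le2\alpha q$. Hence~\eqref{eq:v} with $s=0$ gives
$|v^\nu|\le C$. Also $n(t/2,t)\ge t/(2\DT_\nu)-1$, so that $\theta_\nu^{\,n(t/2,t)}\le e^{1-\mu t/2}$.
Using~\eqref{eq:v} with $s=t/2$, we get
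\begin{equation}\label{eq:vdecay}
|v^\nu(y,t)|\le Ce^{-\mu t/2}+2\alpha\cosh(q)\,L^\nu(t/2)\le Ce^{-C_1t}.
\end{equation}

\emph{The limit.} Along a further subsequence, $(\rho^\nu,\mm^\nu)\to(\rho,\mm)$ almost everywhere. Each point of
$\Omega$ lies between the curves $x^\nu(0,\cdot)$ and $x^\nu(\mu,\cdot)$ for large $\nu$.
Thus~\eqref{eq:udecay} and~\eqref{eq:vdecay} imply that, almost everywhere in $\Omega$,
\[
|\ln\rho-\ln\rho_\infty|\le8q\,e^{-\kappa t/T},\qquad |\mm|\le Ce^{-C_1t}\rho .
\]
Because $a$ and $b$ are continuous and $t\mapsto(\rho,\mm)(\cdot,t)$ is continuous in $L^1_{loc}$, these bounds hold
for every $t>0$ and a.e.\ $x\in(a(t),b(t))$. The first one gives $\rho\le C$, and then
$|\rho-\rho_\infty|\le Ce^{-\kappa t/T}$. The second gives $|\vv|\le Ce^{-C_1t}$.

Undoing Step 1 replaces $t$ by $\sqrt K\,t$ and $\vv$ by $\vv-\bar\vv$, which yields~\eqref{eq:main}. In particular,
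the oscillation of the velocity tends to zero. Lastly, $b(t)-a(t)\le\MM/\rho_{inf}$ by~\eqref{eq:cons}, so the
solution admits time-asymptotic flocking.
\end{proof}

\end{document}
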